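# Testing Rationality with Many Goods: A Polynomial Design and an Exponential Barrier

Claude

*Autonomous unpublished manuscript*

**Abstract.** How many linear budgets does it take to find out whether a person maximizes a utility over $S$ goods or survey questions? The general guarantee available so far is exponential in $S$. We show that polynomially many suffice when income effects are bounded, and in particular when all goods are normal. An adaptive design with $\mathrm{poly}(S/\varepsilon)$ rounds then uncovers a violation of GARP for every demand function that is $\varepsilon$-far from utility maximization. The same design tests concave and single-peaked rationalization with an ideal point in priced surveys. Both ingredients are needed. With prices fixed in advance, finding a violation takes exponentially many rounds. With unrestricted income effects, every statistical test needs exponentially many rounds, even if it is adaptive. The positive result rests on an optimal transport argument that passes from local to global consistency at polynomial cost.

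## 1 Introduction

Utility maximization is the basic behavioral hypothesis of economics, and Afriat's theorem is the basic tool for checking it. Finitely many choices from linear budgets can be rationalized exactly when they satisfy the generalized axiom of revealed preference, or GARP (Afriat, 1967; Varian, 1982). The theorem speaks only about the budgets that were offered. To conclude something about the person, the analyst also needs to know that a non-maximizer would probably have failed.

This is a serious concern when there are many goods. Crawford and Tian (2026) show that, for a fixed number of observations, the share of choice patterns violating GARP vanishes exponentially in the number of goods. The concern extends to the Priced Survey Methodology (PSM) of Seror (2026), where a respondent answers the same questions under many linear constraints. Seror uses two questions, measures power against uniformly random answers, and names the passage to many questions as an open challenge.

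We ask for power against *every* choice rule that is $\varepsilon$-far, on average over budgets, from all utility maximizers. Our first theorem achieves this with a number of rounds polynomial in $S$ and $1/\varepsilon$, provided that choices respond to income at a bounded rate. Normal goods satisfy the bound with a constant independent of $S$. No continuity in prices is assumed. The test is ordinary GARP, so it never rejects a maximizer. Only the choice of budgets is new.

Our second theorem shows that some restriction of this kind is unavoidable. Among continuous demands with unrestricted income effects, no test with fewer than exponentially many rounds separates those satisfying GARP from those at inverse-polynomial distance from utility maximization. This holds for all adaptive, randomized tests, including tests that sometimes reject a rational consumer. Dimension is therefore an obstacle to testing rationality only in combination with large income effects.

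The results bear on three lines of work. The first studies the power of revealed preference tests (Bronars, 1987; Blundell, Browning and Crawford, 2003; Beatty and Crawford, 2011). Closest to us, Gauthier, Malhotra and Troccoli Moretti (2026) also seek power against all $\varepsilon$-distant demands. Building on Beigman and Vohra (2006), they learn a demand that is Lipschitz in prices and income, and their general bound grows like $(1/\varepsilon)^{S}$ or faster. They allow any distribution of budgets, whereas we measure distance under the uniform one and choose the budgets ourselves. For priced surveys, He and Hu (2026) show that a given dataset can be checked in polynomial time. Our question is how large the dataset must be.

The second is integrability theory. Our compensated chains are those of Houthakker (1950), and the income bound is the classical hypothesis of Hurwicz and Uzawa (1971). Jerison and Jerison (1992) and Aguiar and Serrano (2017) measure departures from rationality through the Slutsky matrix. We need to pass from conditions that hold at most prices to a single global utility, losing only polynomial factors.

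The third is property testing, where high-dimensional convexity has been studied by Belovs, Blais and Bommireddi (2020), Chen et al. (2025) and Ferreira Pinto et al. (2025). Our transport computation adapts that of Cordero-Erausquin (2002). Our main lower bound uses the idea of hidden layers from Bender and Ron (2002) and the bit-fixing paths of Valiant (1982).

Section 2 states the main results. Section 3 builds the design, Section 4 applies it to priced surveys, and Section 5 concludes. Proofs are in the appendices.

## 2 Design and Theory

### 2.1 Notation and Setup

There are $S\ge2$ goods or questions, and $d=S-1$. The last price is normalized to one. The others form a vector $p$ in a closed axis-parallel cube $P\subset[-2,2]^d$ of side one. With $a(p)=(p,1)$, the budget at level $m$ is
$$B(p,m)=\{x\in X: a(p)\cdot x=m\}.$$
We treat two environments together.

- **Consumer.** Here $X=\mathbb R^S_+$, $P=[1,2]^d$ and $m\ge0$. A utility is *admissible* if it is continuous, concave and strictly increasing.
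- **Survey.** Answers are measured from the respondent's unconstrained answer. The set $X$ is a closed box containing $0$, possibly unbounded. Prices are signed, and $m\le0$. A utility is *admissible* if it is continuous and concave with unique maximizer $0$.

The letters $c$ and $C$ denote positive absolute constants, and $|\cdot|$ is the Euclidean norm. A quantity is *polynomial* in parameters $t_1,\dots,t_k\ge1$ if it is at most $(2t_1\cdots t_k)^C$. It is *polynomially small* if its inverse is polynomial.

### 2.2 Choice Rules and Tests

**Definition 1 (Distance from maximization).** A *choice rule* is a Borel map selecting $q(p,m)\in B(p,m)$ from each nonempty budget, with $q(p,0)=0$. It is a *maximizer* if some admissible utility is maximized by $q(p,m)$ on every budget. Set
$$\operatorname{dist}(q)=\inf_{q^*\text{ a maximizer}}\ \mathbb E\,\min\{1,\|q(p,m)-q^*(p,m)\|_1\},$$
where $p$ is uniform on $P$ and $|m|$ is independent and uniform on $[0,1]$. We call this the *reference distribution*.

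**Definition 2 (Consistency).** A round $(p',m')$ is *revealed preferred* to $(p,m)$ if $a(p')\cdot q(p,m)\le m'$, and *strictly* so if the inequality is strict. Finite data satisfy GARP if no cycle of this relation contains a strict step. A rule is *consistent* if all its finite datasets satisfy GARP.

Every maximizer is consistent, because $a(p)\cdot x<m$ implies $u(x)<u(q(p,m))$. Indeed, such an $x$ can be moved onto the budget with a strict gain in utility. A consumer adds some of a good, and a respondent moves toward $0$.

**Definition 3 (Bounded income effects).** For $L\ge1$, a rule has *income effects at most $L$* if
$$\|q(p,m)-q(p,m')\|_1\le L\,|m-m'|\qquad\text{for all }p,m,m'.\tag{1}$$

A *design* offers budgets one at a time. It may randomize and use earlier answers. A *test* is a design followed by a decision to accept or reject. We say that data *pass* if they satisfy GARP, satisfy (1) for any two rounds with the same prices, and satisfy $\|q(p,m)\|_1\le L|m|$ in each round. The last condition is (1) with $m'=0$.

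**Standing assumption (feasibility).** In the survey environment, budgets with $|m|\le3e^{3L}$ are nonempty. This is automatic for unbounded scales. For bounded scales it limits how far the reference budgets lie from the unconstrained answer.

### 2.3 Main Result

**Theorem 1 (Polynomial design).** *In either environment, for every $S\ge2$, $L\ge1$ and $\varepsilon\in(0,1)$, there is a design with at most $(Se^L/\varepsilon)^C$ rounds such that:*

*(i) every consistent rule with income effects at most $L$ passes with certainty;*

*(ii) every choice rule with $\operatorname{dist}(q)>\varepsilon$ fails with probability at least $1/2$;*

*(iii) if a rule with income effects at most $L$ fails, its data violate GARP.*

Running the design $k$ times raises the probability in (ii) to $1-2^{-k}$. The theorem can be used in two ways. An analyst who rejects only on GARP never rejects any maximizer, and has power against all distant rules satisfying (1). An analyst who rejects whenever the data fail never rejects a maximizer satisfying (1), and has power against all distant rules, however irregular.

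Call a rule *normal* if each coordinate of $q(p,m)$ is nondecreasing in $m$. When all prices are at least one, the budget identity then gives (1) with $L=1$.

**Corollary 1 (Normal goods).** *For consumers, $k(S/\varepsilon)^C$ adaptively chosen budgets produce a GARP violation with probability at least $1-2^{-k}$, for every normal demand with $\operatorname{dist}(q)>\varepsilon$.*

**Remark 1 (Other distributions).** If distance is measured under a distribution whose density relative to the reference one is at most $M$, apply the theorem with $\varepsilon/M$.

### 2.4 Two Converses

**Theorem 2 (Exponential barrier).** *Consider the consumer environment with $S$ sufficiently large. Suppose a test uses at most $2^{(S-3)/10}$ rounds and rejects each consistent rule with probability at most $\pi$. Then some continuous rule with $\operatorname{dist}(q)\ge S^{-C}$ is rejected with probability at most $\pi+0.02$.*

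Thus the worst-case power of such a test is barely above its size. Rejecting on GARP, under any design, is the case $\pi=0$.

Adaptivity cannot be dropped from Corollary 1 either. Nor is it enough to adapt incomes at given prices, as the paths of Blundell, Browning and Crawford (2003) do.

**Proposition 1 (Prices must adapt).** *Suppose a consumer design picks its $R$ price vectors without looking at the answers. Its budget levels may be adaptive. Then there is a smooth normal rule with $\operatorname{dist}(q)\ge cS^{-4}$ whose data violate GARP with probability at most $R^2e^{-(S-1)/4}$.*

### 2.5 Behavioral and Geometric Content

Think of a utility level as a surface over price space, showing the budget needed to reach that level at each price. Bounded income effects keep distinct surfaces apart. The analyst can then follow one surface from a base price to any other price, and examine the surfaces one at a time. The remaining difficulty is to certify that a surface is concave after visiting very few of its points.

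Without the bound, surfaces can touch. The regions where they separate can form a maze with exponentially many rooms. Choices are rational in each room and each corridor, and the violations are loops through the maze. In the proof of Theorem 2 these loops are plentiful, yet take exponentially many rounds to find.

## 3 Detecting Inconsistency

### 3.1 Compensated Chains

Fix an integer $n\ge2L$. The *chain* from $(p,m)$ to $p'$ consists of the rounds $(p_k,m_k)$, $0\le k\le n$, where
$$p_k=p+\tfrac kn(p'-p),\qquad m_0=m,\qquad m_{k+1}=a(p_{k+1})\cdot q(p_k,m_k).$$
Each budget contains the previous choice, so each round is revealed preferred to the one before it.

If any choice has $\|q\|_1>L|m|$, the data have failed and the design *stops*. Otherwise $|m_{k+1}-m_k|\le L|m_k|/n$, so levels keep their sign.

**Lemma 1 (Chains).** *Suppose the data pass.*

*(a) If two chains with the same prices start at levels $m<m'$, then the second ends above the first by an amount between $e^{-2L}(m'-m)$ and $e^L(m'-m)$. Either chain may be the trivial one at level $0$.*

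*(b) Suppose the data contain chains from $(\bar p,b)$ to $p$ and to $p'$. Let them end at levels $U(p)$ and $U(p')$, with all choices of $\ell_1$-norm at most $D$. Suppose the data also contain the* return chain *from $(p',U(p')-\eta)$ to $\bar p$, where $n>2De^{3L}/\eta$. Then*
$$a(p')\cdot q(p,U(p))>U(p')-\eta.$$

Part (b) says that $U$ behaves like an expenditure function at the prices visited. A bundle chosen at one price cannot be bought at another for much less than $U$.

### 3.2 From Local Checks to All Pairs

Let $D\ge1$, and let $U:P\to[-D,D]$ and $h:P\to[-D,D]^d$ be Borel. Call $(p,p')$ an *$\eta$-bad pair* if
$$U(p')>U(p)+h(p)\cdot(p'-p)+\eta .$$

**Theorem 3 (Local-to-global principle).** *Let $\alpha\in(0,1)$. There are a polynomially small $\eta>0$ and a randomized adaptive search that evaluates $(U,h)$ at polynomially many points, both in terms of $d,D,1/\alpha$, such that every $(U,h)$ satisfies at least one of the following:*

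*(i) with probability at least $1/2$, the points evaluated include an $\eta$-bad pair;*

*(ii) some Borel set $G\subset P$ of volume at least $1-\alpha$ contains no $\alpha$-bad pair.*

Random sampling would show only that most pairs are good. That is too weak, since a set of pairs of tiny measure can still involve every price. Conclusion (ii) covers all pairs in $G$, and this is what allows a utility to be constructed.

### 3.3 The Design

Set
$$D=2Le^{3L},\quad \rho_0=\Big(\frac{\varepsilon}{200dD^2}\Big)^2,\quad \Delta=\frac{\rho_0^2}{D},\quad \Delta_0=e^{-2L}\Delta,\quad J=\Big\lceil \frac{e^{2L}}\Delta\Big\rceil,\quad \alpha=\frac{\varepsilon}{4J}.$$
Let $\eta$ be the smaller of $\Delta_0/2$ and the value given by Theorem 3. Let $n=\lceil3De^{3L}/\eta\rceil$. Fix $\bar p\in P$, and let $b_1<\dots<b_J$ be the levels of the appropriate sign whose absolute values are $\Delta,2\Delta,\dots,J\Delta$.

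Let $U_j(p)$ be the final level of the chain from $(\bar p,b_j)$ to $p$. Let $h_j(p)$ be the first $d$ coordinates of its final choice. If the chain stops, set both to zero. Levels along these chains are at most $2e^{3L}$ in absolute value, so $U_j$ and $h_j$ are bounded by $D$. The design has two parts.

1. **Searches.** For each $j$, run the search of Theorem 3 on $(U_j,h_j)$. To evaluate at $p$, offer the chain from $(\bar p,b_j)$ to $p$, then the return chain from $(p,U_j(p)-\eta)$.
2. **Reference trials.** Repeat the following $\lceil4/\varepsilon\rceil$ times. Draw $(p,m)$ from the reference distribution, offer that budget, and offer the $J$ chains from $(\bar p,b_j)$ to $p$.

Return chains start at legitimate budgets, since $\Delta_0\le|U_j(p)|\le2e^{3L}$ when the design has not stopped. All the parameters are polynomial or polynomially small in $S$, $e^L$ and $1/\varepsilon$.

## 4 Application to Priced Surveys

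In the PSM, a budget anchored at a corner of the answer space is a hyperplane with a signed price vector. The signs identify the corner. The budget is placed at an offset from the respondent's unconstrained answer, and this offset is our $|m|$. If the unconstrained round is also a maximization, its answer is the ideal point. We include this in the hypothesis being tested, whereas Seror (2026) leaves the peak free.

Theorem 1 then tests concave rationalization with an ideal point, and it can mix many corners. Let $k\le S/2$ prices range over $[-\frac12,\frac12]$ and the other free prices over $[1,2]$. This uses $2^k$ corners. On unbounded scales, the quadratic utility $-\sum_s w_sx_s^2$ estimated by Seror yields
$$q_s=m\,\frac{a_s/w_s}{\sum_t a_t^2/w_t}.$$
It satisfies (1) with $L=1+\max_s w_s/(2\min_s w_s)$, whatever the number of questions.

For one corner we can also test single-peakedness itself. Call an admissible utility *single-peaked* if moving any coordinate toward $0$ never lowers it. After reflecting coordinates, take $P=[1,2]^d$.

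**Corollary 2 (Single-peakedness).** *In the survey environment with $P=[1,2]^d$, add to the conditions for passing that every answer satisfies $q\le0$. Under the design of Theorem 1, every maximizer of a single-peaked admissible utility with income effects at most $L$ passes. Every rule at distance more than $\varepsilon$ from all maximizers of single-peaked admissible utilities fails with probability at least $1/2$.*

Here $L=1$ covers all normal respondents, including those with additively separable, strictly concave utilities. Seror's peak-oriented conditions restrict utility at the observed answers. Corollary 2 concerns behavior on the budgets that were never offered, and its utility is single-peaked on the whole answer space.

## 5 Conclusion

A revealed preference experiment of polynomial size can certify that a person with normal demand is close to a utility maximizer, and likewise for a survey respondent with an ideal point. Without a restriction on income effects, no experiment of subexponential size can do so.

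Three limitations remain. The exponent in Theorem 1 is large and we have not optimized it, so the design is not yet a laboratory protocol. Choices are assumed deterministic and exactly observed. Finally, Theorem 2 shows that the dependence on $L$ cannot be removed, but it does not show that the factor $e^{CL}$ is best possible.

## References

Afriat, S. (1967). The construction of utility functions from expenditure data. *International Economic Review* 8, 67–77.

Aguiar, V. and Serrano, R. (2017). Slutsky matrix norms: The size, classification, and comparative statics of bounded rationality. *Journal of Economic Theory* 172, 163–201.

Ball, K. (1997). An elementary introduction to modern convex geometry. In *Flavors of Geometry*. Cambridge University Press.

Beatty, T. and Crawford, I. (2011). How demanding is the revealed preference approach to demand? *American Economic Review* 101, 2782–2795.

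Beigman, E. and Vohra, R. (2006). Learning from revealed preference. *ACM Conference on Electronic Commerce*.

Belovs, A., Blais, E. and Bommireddi, A. (2020). Testing convexity of functions over finite domains. *SODA*. arXiv:1908.02525.

Bender, M. and Ron, D. (2002). Testing properties of directed graphs: Acyclicity and connectivity. *Random Structures & Algorithms* 20, 184–205.

Blundell, R., Browning, M. and Crawford, I. (2003). Nonparametric Engel curves and revealed preference. *Econometrica* 71, 205–240.

Brenier, Y. (1991). Polar factorization and monotone rearrangement of vector-valued functions. *Communications on Pure and Applied Mathematics* 44, 375–417.

Bronars, S. (1987). The power of nonparametric tests of preference maximization. *Econometrica* 55, 693–698.

Chen, X., De, A., Nadimpalli, S., Servedio, R. and Waingarten, E. (2025). Lower bounds for convexity testing. *SODA*. arXiv:2410.17958.

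Cordero-Erausquin, D. (2002). Some applications of mass transport to Gaussian-type inequalities. *Archive for Rational Mechanics and Analysis* 161, 257–269.

Crawford, I. and Tian, L. (2026). The empirical content of revealed preference in high dimensions. arXiv:2605.29361.

Ferreira Pinto Jr., R., Marcussen, C., Mossel, E. and Nadimpalli, S. (2025). Learning and testing convex functions. arXiv:2511.11498.

Gauthier, C., Malhotra, R. and Troccoli Moretti, A. (2026). A frequentist approach to revealed preference analysis. arXiv:2208.03737.

He, T. and Hu, R. (2026). A polynomial-time test for peak-oriented rationalizability. arXiv:2609.30042.

Houthakker, H. (1950). Revealed preference and the utility function. *Economica* 17, 159–174.

Hurwicz, L. and Uzawa, H. (1971). On the integrability of demand functions. In *Preferences, Utility, and Demand*. Harcourt Brace Jovanovich.

Jerison, D. and Jerison, M. (1992). Approximately rational consumer demand and Ville cycles. *Journal of Economic Theory* 56, 100–120.

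McCann, R. (1997). A convexity principle for interacting gases. *Advances in Mathematics* 128, 153–179.

Seror, A. (2026). Concave rationalization with an ideal point: An Afriat theorem and an application to survey design. arXiv:2401.03876.

Valiant, L. (1982). A scheme for fast parallel communication. *SIAM Journal on Computing* 11, 350–361.

Varian, H. (1982). The nonparametric approach to demand analysis. *Econometrica* 50, 945–973.

Villani, C. (2003). *Topics in Optimal Transportation*. American Mathematical Society.

## Appendix A: Proofs of the Positive Results

### A.1 Preliminary: two lemmas on concave functions

Let $P^t$ be the set of points of $P$ at distance at least $t$ from its boundary. Its volume is at least $1-2dt$. Matrix norms are Frobenius norms.

We use the following theorem of Brenier (1991) and McCann (1997); see Villani (2003, Theorems 2.12 and 4.8). If $\nu$ and $\mu$ are positive probability densities on $\mathbb R^d$ with finite second moments, there is a convex $\varphi:\mathbb R^d\to\mathbb R$ whose gradient carries $\nu$ to $\mu$, and
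$$\nu(y)=\mu(\nabla\varphi(y))\det D^2\varphi(y)\quad\text{almost everywhere}.\tag{A.1}$$
Here $D^2\varphi$ is the absolutely continuous part of the distributional Hessian of $\varphi$. The singular part is positive semidefinite.

**Lemma A.1 (Curvature).** *Let $K\ge1$ and $0<\tau\le1/(8d)$. There is $\theta\in(0,1)$, polynomially small in $d,K,1/\tau$, with the following property. Let $f\in C^3(\mathbb R^d)$ have all partial derivatives of orders one to three bounded by $K$. Suppose $\{x\in P^\tau:\lambda_{\max}(\nabla^2f(x))>\theta\}$ has volume at most $\theta$. Then $\int_{P^{2\tau}}|f-g|\le\tau$ for some concave $g:\mathbb R^d\to\mathbb R$.*

*Proof.* We replace $f$ by $-f$ and prove the convex version. Center $P$ at the origin. Let $\delta\in(0,\tau]$ be fixed at the end, and put $\sigma=\delta^4$ and $\theta=\delta^{12}$. Write $O^*(t)$ for a quantity of absolute value at most $(2dK)^Ct$.

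*Step 1: a smooth measure.* Let $\Pi$ be the projection onto $P^{2\tau}$. Define the product probability density $\mu=e^{-V}$ by
$$V(x)=\frac{|x|^2}{2d}+\frac{|x-\Pi x|^2}{2\delta^3}+\log Z_0 .$$
The normalizing constant satisfies $e^{-1/8}/2\le Z_0\le(1+\sqrt{2\pi\delta^3})^d\le2$. Hence $\mu\le3$ everywhere and $\mu\ge1/3$ on $P^{2\tau}$. The mass outside $P^\tau$ is at most
$$Cde^{-\tau^2/(2\delta^3)}\le C\delta^{-1}e^{-1/(2\delta)}\le\theta,$$
once $\delta$ is below an absolute constant. Also, $V-|x|^2/(2d)$ is convex and $\nabla V$ is $(1+\delta^{-3})$-Lipschitz. Let $\xi\sim\mu$. Then $\mathbb E|\xi|^2\le d\,\mathbb E[\xi\cdot\nabla V(\xi)]=d^2$.

Put $F(x)=\nabla f(x)+2\delta x$, and let $N$ be the set where $\nabla F\succeq\delta I$ fails. Then $\mathbb P(\xi\in N)\le4\theta$. Define $A=\nabla F$ off $N$ and $A=I$ on $N$. Thus
$$A\succeq\delta I,\qquad \|\nabla F-A\|\le2dK\,\mathbf 1_N.\tag{A.2}$$

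*Step 2: a density bound.* Let $z,w$ be standard Gaussian vectors, independent of each other and of $\xi$. Let $\nu$ be the density of $Y=F(\xi)+\sigma z$:
$$\nu(y)=\int e^{-V(\zeta)}(2\pi\sigma^2)^{-d/2}e^{-|y-F(\zeta)|^2/(2\sigma^2)}\,d\zeta .$$
For fixed $\xi$ and $z$, substitute $\zeta=\xi+\sigma A(\xi)^{-1}(z-w)$. With $R=z-w-(F(\zeta)-F(\xi))/\sigma$, this gives
$$\nu(Y)\det A(\xi)=\mathbb E_w\exp\big(-V(\zeta)-w\cdot R-\tfrac12|R|^2\big).$$
By Taylor's formula and (A.2),
$$|R|=O^*\big(\mathbf 1_N(\xi)|z-w|/\delta+\sigma|z-w|^2/\delta^2\big),$$
so $(\mathbb E|R|^2)^{1/2}=O^*(\delta^2)$. Given $\xi$, the vector $\zeta-\xi$ has mean zero. Therefore
$$\mathbb EV(\zeta)\le\mathbb EV(\xi)+(1+\delta^{-3})d\sigma^2/\delta^2=\mathbb EV(\xi)+O^*(\delta^3).$$
Jensen's inequality in $w$ now yields
$$\mathbb E[\log\nu(Y)+\log\det A(\xi)]\ge-\mathbb EV(\xi)-O^*(\delta^2).\tag{A.3}$$

*Step 3: transporting back.* Let $\nabla\varphi$ carry $\nu$ to $\mu$, and put $\xi'=\nabla\varphi(Y)$. Then $\xi'\sim\mu$. Positive definite matrices $M,A$ satisfy $\operatorname{tr}(MA)-d\ge\log\det M+\log\det A$. Combining this with (A.1), (A.3) and $\mathbb EV(\xi')=\mathbb EV(\xi)$, we obtain
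$$\mathbb E\operatorname{tr}\big(D^2\varphi(Y)A(\xi)\big)-d\ge-O^*(\delta^2).\tag{A.4}$$

Let $\Psi(y)=\mathbb E_z\nabla\varphi(y+\sigma z)$. Since $\mathbb E|\xi'|^2<\infty$, the function $\nabla\varphi$ is square integrable against some Gaussian of covariance $\sigma^2I$. By Cauchy–Schwarz, $\Psi$ is then defined and smooth everywhere, with derivative
$$H(y)=\sigma^{-1}\mathbb E_z[\nabla\varphi(y+\sigma z)z^\top].$$
This is the Gaussian convolution of the distributional Hessian, so $H(y)\succeq\mathbb E_zD^2\varphi(y+\sigma z)$. Bessel's inequality gives $\mathbb E\|H(F(\xi))\|^2\le\mathbb E|\xi'|^2/\sigma^2\le d^2/\sigma^2$.

Set $T=\Psi\circ F$. Then $T(\xi)=\mathbb E[\xi'\mid\xi]$ and $\operatorname{div}T=\operatorname{tr}(H(F)\nabla F)$. By (A.2) and Cauchy–Schwarz, replacing $\nabla F$ by $A$ changes the expected trace by $O^*(\sqrt\theta/\sigma)=O^*(\delta^2)$. So (A.4) gives $\mathbb E\operatorname{div}T(\xi)-d\ge-O^*(\delta^2)$.

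We may integrate by parts, since $T$, $\operatorname{div}T$ and $\nabla V$ lie in $L^2(\mu)$. Strong convexity of $V$ then gives
$$\mathbb E\operatorname{div}T(\xi)-d=\mathbb E[\nabla V(\xi)\cdot(\xi'-\xi)]\le\mathbb E[V(\xi')-V(\xi)]-\frac{\mathbb E|\xi'-\xi|^2}{2d}.$$
The first term on the right is zero. Hence $\mathbb E|\xi'-\xi|^2=O^*(\delta^2)$.

*Step 4: the convex function.* Let $g$ be the Legendre transform of $\varphi$, so that $Y\in\partial g(\xi')$. Because $\xi'$ has a positive density, $g$ is finite everywhere and $Y=\nabla g(\xi')$ almost surely. Thus
$$|\nabla g(\xi')-\nabla f(\xi')|\le dK|\xi-\xi'|+2\delta|\xi|+\sigma|z|,$$
and the right side has mean $O^*(\delta)$. Since $\mu\ge1/3$ on $P^{2\tau}$, we get $\int_{P^{2\tau}}\|\nabla(f-g)\|_1=O^*(\delta)$.

On a cube of side at most one, a Lipschitz function $v$ with mean zero satisfies $\int|v|\le\int\|\nabla v\|_1$, as is seen by changing one coordinate at a time. After adding a constant to $g$, we have $\int_{P^{2\tau}}|f-g|=O^*(\delta)$. Take $\delta=\tau/(2dK)^C$ with $C$ large. ∎

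For $g$ concave on $P$ and $p\in P^\rho$, call $x\in\mathbb R^d$ a *$\rho$-slope* at $p$ if
$$g(p\pm\rho e_s)\le g(p)\pm\rho x_s+3\rho^2\quad\text{for all }s\text{ and both signs},$$
where $e_s$ is the $s$-th unit vector. Every supergradient is a $\rho$-slope.

**Lemma A.2 (Few kinks).** *Let $D\ge1$ and $0<\rho\le(6d)^{-2}$. For all $p\in P^\rho$ outside a set of volume at most $4dD\sqrt\rho$, the following holds. Any two $\rho$-slopes at $p$, one of which lies in $[-D,D]^d$, are within $2\sqrt\rho$ in $\ell_1$.*

*Proof.* Put $g_s^+(p)=(g(p+\rho e_s)-g(p))/\rho$ and $g_s^-(p)=g_s^+(p-\rho e_s)$. Concavity gives $g_s^+\le g_s^-$. A $\rho$-slope has $x_s\in[g_s^+-3\rho,\,g_s^-+3\rho]$.

Let a bar denote truncation to $[-2D,2D]$. The integral of $\bar g_s^--\bar g_s^+$ over $P^\rho$ telescopes in coordinate $s$ and is at most $4D\rho$. By Markov's inequality, $\sum_s(\bar g_s^--\bar g_s^+)\le\sqrt\rho$ outside a set of volume at most $4dD\sqrt\rho$.

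At such a point, a $\rho$-slope in $[-D,D]^d$ forces $g_s^+\le D+3\rho$ and $g_s^-\ge-D-3\rho$. Since $3\rho+\sqrt\rho<D$, truncation has no effect there. The intervals above then have total length at most $\sqrt\rho+6d\rho\le2\sqrt\rho$. ∎

### A.2 Proof of Theorem 3

Put $\rho=(\alpha/(20dD))^2$, $\tau=\rho^3$ and $r=\tau/(4dD)$. Extend $U$ by zero outside $P$. Let $z$ have independent coordinates with a fixed smooth density supported on $[-1,1]$, and let $f(p)=\mathbb E\,U(p+rz)$.

Differentiating the density shows that the partial derivatives of $f$ of orders one to three are bounded by $K=CDr^{-3}$. It also expresses each second derivative at $p$ as the mean of a random variable that is bounded by $CDr^{-2}$ and uses one value of $U$ in $p+r[-1,1]^d$. Take $\theta$ from Lemma A.1, and set
$$t=\min\Big\{r,\frac{\theta}{2d^2K}\Big\},\qquad \eta=\min\Big\{\rho^2,\frac r3,\frac{\theta^2t^2}{64D}\Big\}.$$

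The search runs each of three probes $\lceil1/\eta\rceil$ times independently, skipping points outside $P$.

- **Probe 1.** Draw $p$ uniformly from $P$ and draw $z$. Evaluate at $p$ and $p+rz$.
- **Probe 2.** Draw $p$ uniformly from $P^\tau$. By sampling, form a symmetric estimate of $\nabla^2f(p)$ whose error is at most $\theta/4$ with probability at least $1/2$. Chebyshev's inequality shows that polynomially many evaluations suffice. Let $v$ be a unit eigenvector for the largest eigenvalue of the estimate. With a fresh $z$, evaluate at $y=p+rz$ and $y\pm tv$.
- **Probe 3.** Draw $p$ uniformly from $P$. Evaluate at $p$ and at all the points $p\pm\rho e_s$.

If some probe finds an $\eta$-bad pair with probability at least $\eta$, then (i) holds. Assume that none does.

*Step 1: $U$ is close to $f$.* In Probe 1, $p+rz$ leaves $P$ with probability at most $dr$. If it stays in $P$ and neither ordering of the pair is bad, then $|U(p+rz)-U(p)|\le dDr+\eta$. Hence
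$$\int_P|U-f|\le dDr+\eta+2D(\eta+dr)\le\tau.$$

*Step 2: $f$ is close to a concave function.* Suppose the set of $p\in P^\tau$ with $\lambda_{\max}(\nabla^2f(p))>\theta$ has volume above $\theta$. Then, with probability at least $\theta/2$, Probe 2 obtains $p$ and $v$ with $v^\top\nabla^2f(p)v\ge\theta/2$. For these,
$$\mathbb E_z[U(y+tv)+U(y-tv)-2U(y)]=f(p+tv)+f(p-tv)-2f(p)\ge\frac{\theta t^2}2-\frac{d^{3/2}Kt^3}3\ge\frac{\theta t^2}4 .$$
All three points lie in $P$, and the bracket is at most $4D$. So the bracket exceeds $\theta t^2/8\ge2\eta$ with probability at least $\theta t^2/(32D)$. In that event one of the pairs $(y,y\pm tv)$ is $\eta$-bad. Probe 2 thus succeeds with probability at least $\eta$, a contradiction.

Lemma A.1 and Step 1 now give a concave $g$ with $\int_{P^{2\tau}}|U-g|\le2\rho^3$.

*Step 3: the set $G$.* Let $G$ consist of those $p\in P^{2\rho}$ such that:

- $|U-g|\le\rho^2$ at $p$ and at all $p\pm\rho e_s$;
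- no pair $(p,p\pm\rho e_s)$ is $\eta$-bad;
- $p$ lies outside the exceptional set of Lemma A.2 for $g$.

The volume of $P\setminus G$ is at most $4d\rho+2(2d+1)\rho+\eta+4dD\sqrt\rho\le\alpha$.

For $p\in G$, the vector $h(p)$ is a $\rho$-slope of $g$. It is therefore within $2\sqrt\rho$ in $\ell_1$ of a supergradient. So for all $p,p'\in G$,
$$U(p')\le g(p')+\rho^2\le U(p)+h(p)\cdot(p'-p)+2\rho^2+2\sqrt\rho .$$
The last two terms sum to at most $\alpha$, which proves (ii). ∎

### A.3 Proof of Lemma 1

Along a chain, $v=a(p_{k+1})-a(p_k)$ is constant, $\|v\|_\infty\le1/n$, and $m_{k+1}=m_k+v\cdot q_k$, where $q_k$ is the $k$-th choice.

(a) By (1), each step multiplies the difference of levels by a factor in $[1-L/n,1+L/n]$. Since $n\ge2L$, the product of the factors lies in $[e^{-2L},e^L]$.

(b) Let $(p_k,m_k,q_k)$ be the chain to $p'$. Let $m_k'$ and $q_k'$ be the level and choice of the return chain at $p_k$. Round $k+1$ is revealed preferred to round $k$, so GARP gives $a(p_k)\cdot q_{k+1}\ge m_k$. Equivalently, $s_k:=v\cdot(q_k-q_{k+1})\ge0$. Moreover $\sum_ks_k=v\cdot(q_0-q_n)\le2D/n$.

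The gap $\gamma_k=m_k-m_k'$ satisfies $\gamma_n=\eta$ and
$$\gamma_k=\gamma_{k+1}-v\cdot(q_{k+1}-q'_{k+1})-s_k=(1+c_k)\gamma_{k+1}-s_k,$$
where $|c_k|\le L/n$ by (1). Therefore $\gamma_0\ge e^{-2L}\eta-2De^L/n>0$. So $(\bar p,b)$ is strictly revealed preferred to the last round of the return chain.

If the conclusion failed, the first round of the return chain would be revealed preferred to $(p,U(p))$. Following the chains, we would obtain the cycle
$$(p',U(p')-\eta),\ (p,U(p)),\ \dots,\ (\bar p,b),\ (\bar p,m_0'),\ \dots,\ (p',U(p')-\eta).$$
It contains a strict step, contrary to GARP. ∎

### A.4 Proof of Theorem 1

Parts (i) and (iii) follow from the definition of passing. For (ii), suppose $q$ passes with probability above $1/2$. We show that $\operatorname{dist}(q)\le\varepsilon$.

*Step 1: good budgets.* When the chain to $p$ does not stop,
$$U_j(p)+h_j(p)\cdot(p'-p)=a(p')\cdot q(p,U_j(p)).$$
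By Lemma 1(b), the data fail whenever a search meets an $\eta$-bad pair. Alternative (i) of Theorem 3 is thus excluded for every $j$. Let $G_j$ be the set given by alternative (ii).

Likewise, the data of a single reference trial fail with probability at most $\varepsilon/4$. Otherwise all the trials would pass with probability below $1/e$.

Let $G$ be the set of $p\in\bigcap_jG_j$ for which the $J$ chains to $p$, taken together, pass. Call $(p,m)$ *good* if $p\in\bigcap_jG_j$ and its reference trial passes. This has probability at least $1-J\alpha-\varepsilon/4=1-\varepsilon/2$, and it implies $p\in G$.

Let $p\in G$. By Lemma 1(a), the numbers $0,U_1(p),\dots,U_J(p)$ are ordered like $0,b_1,\dots,b_J$, with consecutive gaps in $[\Delta_0,e^L\Delta]$. The extreme one has absolute value at least $1$. So each good $(p,m)$ has an index $j$ with
$$|m-U_j(p)|\le e^L\Delta .\tag{A.5}$$
Its trial passes, so $\|q(p,m)-q(p,U_j(p))\|_1\le Le^L\Delta$. Put $\beta=\alpha+2Le^L\Delta$, and define on $\mathbb R^S$
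$$\psi_j(x)=\inf_{p'\in G}\,[a(p')\cdot x-U_j(p')]+\beta .$$
Since $G$ contains no $\alpha$-bad pair and $\|a(p')\|_\infty\le2$, we have $\psi_j(q(p,m))\ge0$.

*Step 2: the utility.* Each $\psi_j$ is continuous and concave, and $\Delta_0\le\psi_i-\psi_j\le2D$ for $i<j$. With $\omega=(1+2D/\Delta_0)^{-1}$, set
$$u_0(x)=\min_{1\le i\le J}\ \omega^i\big(\psi_i(x)/\Delta_0-1\big).$$
Then $u_0(x)\ge-\omega^j$ if and only if $\psi_j(x)\ge0$. Necessity follows from the $j$-th term. Conversely, if $\psi_j(x)\ge0$, the terms with $i<j$ are nonnegative, and those with $i>j$ are at least $-\omega^{i-1}\ge-\omega^j$.

For a consumer, take $u=u_0$. It is strictly increasing because all prices are at least one. For a respondent, $\psi_j(0)\ge\Delta_0$ for all $j$, so $u_0(0)\ge0$. Take
$$u(x)=\min\{u_0(x),\,-\omega^J\|x\|_1/L\},\tag{A.6}$$
whose unique maximizer is $0$. In both cases $u$ is admissible, and its maximizers on each nonempty budget form a nonempty compact convex set. Let $q^*$ select the point of least Euclidean norm in this set.

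*Step 3: the choices are close.* Let $X_j=\{x\in X:u(x)\ge-\omega^j\}$ and $E_j(p)=\inf_{x\in X_j}a(p)\cdot x$. The function $E_j$ is finite and concave on $P$.

Let $(p,m)$ be good, with $j$ as in (A.5). Then $q(p,m)\in X_j$, where in the survey case we use $\|q(p,m)\|_1\le L$. Hence $q^*(p,m)\in X_j$ as well. Since $\psi_j\ge0$ on $X_j$ and $p\in G$,
$$E_j(p)\ge U_j(p)-\beta\ge m-\alpha-3Le^L\Delta\ge m-3\rho_0^2 .$$
If $p\in P^{\rho_0}$, then each of the two choices $x$ satisfies
$$E_j(p\pm\rho_0e_s)\le m\pm\rho_0x_s\le E_j(p)\pm\rho_0x_s+3\rho_0^2.$$
So the first $d$ coordinates of both choices are $\rho_0$-slopes of $E_j$. Unless $p$ is in the exceptional set of Lemma A.2 for $E_j$, these coordinates differ by at most $2\sqrt{\rho_0}$ in $\ell_1$. The budget identity then gives $\|q-q^*\|_1\le6\sqrt{\rho_0}$.

For fixed $p$ and $j$, (A.5) holds with probability at most $2e^L\Delta$. The probability that it holds for some $j$ for which $p$ is exceptional is therefore at most
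$$J\cdot2e^L\Delta\cdot4dD\sqrt{\rho_0}\le8dD^2\sqrt{\rho_0}.$$
Altogether, $\operatorname{dist}(q)\le\varepsilon/2+2d\rho_0+(8dD^2+6)\sqrt{\rho_0}\le\varepsilon$. ∎

### A.5 Proof of Corollary 2

Suppose a single-peaked maximizer had $q_s>0$. Lowering $q_s$ to $0$ would give a strictly cheaper answer that is at least as good. We saw after Definition 2 that this is impossible. So such a maximizer meets the added condition.

Conversely, repeat Section A.4 with $u_0(x\wedge0)$ in place of $u_0(x)$ in (A.6), where $\wedge$ is the coordinatewise minimum. Prices are positive, so $u_0$ and the $\psi_j$ are increasing. The new utility is therefore admissible and single-peaked.

Step 3 uses two facts about $X_j$, and both still hold. At a good budget $q\wedge0=q$, so $q\in X_j$. And for $x\in X_j$ we have $\psi_j(x)\ge\psi_j(x\wedge0)\ge0$. ∎

## Appendix B: Proofs of the Lower Bounds

Throughout, $P=[1,2]^d$. For a smooth function $E$ on $P$, define the bundle
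$$x[E](p)=\big(\nabla E(p),\ E(p)-p\cdot\nabla E(p)\big).$$
It satisfies $a(p')\cdot x[E](p)=E(p)+\nabla E(p)\cdot(p'-p)$.

### B.1 From directed graphs to demand functions

Let $\mathcal V=\prod_{s=1}^d\{1,\dots,n_s\}$ be a grid with all $n_s\le W$. A *grid digraph* $\Gamma$ is obtained by choosing some edges between neighboring vertices and orienting each of them. Call $\Gamma$ *$\alpha$-cyclic* if, for every $\Phi:\mathcal V\to\mathbb R$, at least $\alpha|\mathcal V|$ arcs $v\to v'$ have $\Phi(v')\le\Phi(v)$.

**Lemma B.1.** *One can assign to each grid digraph a continuous consumer choice rule $q_\Gamma$ such that:*

*(a) $q_\Gamma(p,m)$ depends on $\Gamma$ only through the presence and direction of at most one edge, which is determined by $p$;*

*(b) if $\Gamma$ is acyclic, then $q_\Gamma$ is consistent;*

*(c) if $\Gamma$ is $\alpha$-cyclic, then $\operatorname{dist}(q_\Gamma)\ge\alpha/(2dW)^C$.*

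*Proof. Construction.* Cut side $s$ of $P$ into $n_s$ equal intervals, so that the cells are indexed by $\mathcal V$. Put $\ell=1/(16dW)$. Let $\delta_s(p)$ be the distance from $p_s$ to the nearest interval endpoint, divided by $\ell$. Fix a smooth nondecreasing $\chi$ that vanishes exactly on $(-\infty,0]$ and equals $1$ on $[1,\infty)$. We use two kinds of smooth *bumps*.

- The *room* of $v$ equals $\prod_s\chi(\delta_s)$ on the cell of $v$, and zero elsewhere.
- The *door* of an arc crossing the wall $p_s=b$ equals $\chi(3-|p_s-b|/\ell)\prod_{t\ne s}\chi(\delta_t-3)$ on its two cells, and zero elsewhere.

For an arc $v\to v'$, let the room of $v$ precede the door, and the door precede the room of $v'$. At any price, at most one room and one door are positive. If both are, they are ordered. Where a bump vanishes, so do its derivatives.

Let $E_{\mathbf 0}(p)=\frac12-\frac1{64d}\sum_s(3-p_s)^2$. Given a weight $\theta_\beta\in[0,1]$ for each bump $\beta$, put
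$$E_\theta=E_{\mathbf 0}+\kappa\sum_\beta\theta_\beta\,\beta,\qquad\kappa=c\ell^2/d^2 .$$
The first partial derivatives of the sum are at most $C/\ell$, and its Hessian has norm at most $Cd/\ell^2$. For small $c$, every $E_\theta$ is therefore concave, takes values in $[\frac7{16},1]$, has second derivatives bounded by $1$, and satisfies $x[E_\theta]\ge0$. Let $E_{\mathbf 1}$ have all weights equal to one.

If $E_{\mathbf 0}(p)\le m\le E_{\mathbf 1}(p)$, take the bumps that are positive at $p$ and raise their weights from $0$ to $1$, in order of precedence, until $E_\theta(p)=m$. Set $q_\Gamma(p,m)=x[E_\theta](p)$. The weights of the other bumps do not matter. For smaller $m$, scale $x[E_{\mathbf 0}](p)$ to meet the budget. For larger $m$, scale $x[E_{\mathbf 1}](p)$.

Each weight is continuous in $(p,m)$ wherever its bump is positive, and the bump's gradient vanishes elsewhere. So $q_\Gamma$ is continuous. The doors of distinct grid edges are never positive at the same price, which gives (a).

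*Proof of (b).* If $\Gamma$ is acyclic, precedence extends to a linear order on all bumps. Raise the weights one at a time in this order. Precede this path by the multiples $tE_{\mathbf 0}$ with $t\le1$, and follow it by the multiples $tE_{\mathbf 1}$ with $t\ge1$. We obtain concave functions $(F_t)_{t\ge0}$ that are continuous, nondecreasing and unbounded in $t$, and $q_\Gamma(p,m)=x[F_t](p)$ whenever $F_t(p)=m$.

Let $t(p,m)$ be the largest such $t$. If $a(p')\cdot q_\Gamma(p,m)\le m'$, concavity gives $F_{t(p,m)}(p')\le m'$. So $t(p',m')\ge t(p,m)$, strictly if the first inequality is strict. GARP follows.

*Proof of (c).* Put $k=\lceil10/\kappa\rceil$ and $\gamma=\kappa/(20k)$. The *plateau* of a cell is the box on which all $\delta_s\ge4$. Draw $\xi$ uniformly from $[0,1]^d$ and $\vartheta$ uniformly from $[\frac13,\frac23]$, independently. Let $p_v$ be the point with relative coordinates $\xi$ in the plateau of $v$. Let $B_v$ be the budget $(p_v,E_{\mathbf 0}(p_v)+\kappa\vartheta)$.

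For each arc $v\to v'$ we build a sequence of budgets from $B_v$ to $B_{v'}$ in which consecutive terms $(p,m)$ and $(p',m')$ satisfy
$$a(p')\cdot q_\Gamma(p,m)\le m'-\gamma.\tag{B.1}$$
Only the price in the direction $s$ of the arc moves. On each side of the wall, the values of $p_s$ at distance between $\ell$ and $2\ell$ from it form an interval. On this interval both the door and the adjoining room equal $1$. Mark the point of each interval with relative coordinate $\xi_s$. The two marks split the segment from $p_v$ to $p_{v'}$ into three legs.

Traverse each leg in $k$ equal steps. The weight $\theta$ of the bump being raised grows by $1/(10k)$ per step:

| Leg | Budget level | Range of $\theta$ |
|---|---|---|
| 1 | $E_{\mathbf 0}+\kappa\theta$ | $\vartheta$ to $\vartheta+0.1$ |
| 2 | $E_{\mathbf 0}+\kappa\cdot(\text{room of }v)+\kappa\theta$ | $\vartheta$ to $\vartheta+0.1$ |
| 3 | $E_{\mathbf 0}+\kappa\cdot(\text{door})+\kappa\theta$ | $\vartheta-0.1$ to $\vartheta$ |

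The bump being raised is, in turn, the room of $v$, the door, and the room of $v'$. It equals $1$ along its leg, so its gradient vanishes there. Within a leg, Taylor's formula gives
$$m'-a(p')\cdot q_\Gamma(p,m)\ge\frac{\kappa}{10k}-\frac1{2k^2}\ge\gamma.$$
Between legs, prices are unchanged and the level rises by at least $0.8\kappa$. This proves (B.1).

Let $q^*$ maximize an admissible $u$. Call a budget *deviant* if $\|q_\Gamma-q^*\|_1\ge\gamma/2$ there. If the sequence of an arc has no deviant budget, then (B.1) makes every step a strict revealed preference for $q^*$. In that case $\Phi(v)=u(q^*(B_v))$ strictly increases along the arc. So, for every $(\xi,\vartheta)$, at least $\alpha|\mathcal V|$ sequences contain a deviant budget.

Fix one of the $2d$ directions and one of the $3(k+1)$ positions in a sequence. For an arc from $v$ in that direction, the budget in that position has the following law:

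- each price $t\ne s$ is uniform on a subinterval of the cell's side, of length at least $(1-\frac1{2d})/n_t$;
- price $s$ is independent of these, and uniform on an interval of length at least $\ell$;
- given the prices, the level is uniform on a subinterval of $[0,1]$ of length $\kappa/3$.

At most $n_s$ of these laws overlap at any budget. So the sum of their densities over $v$ is at most $6|\mathcal V|/(\ell\kappa)$. Taking expectations,
$$\alpha\le\frac{36d(k+1)}{\ell\kappa}\ \mathbb P(\text{a reference budget is deviant}).$$
The distance between $q_\Gamma$ and $q^*$ is at least $\gamma/2$ times this probability, which gives (c). ∎

### B.2 Proof of Theorem 2

Let $N=S-3$, $n=2^N$ and $K=2^{22}N$. We use the grid of dimension $N+2=d$ with vertices $(w,i,k)$. Here $w\in\{0,1\}^N$ is a *word*, $i\in\{0,\dots,N+1\}$ is a *layer*, and $k\in\{0,\dots,K\}$. A vertex is *inner* if $1\le i\le N$ and $k\ge1$.

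The *spine* of $w$ is the directed path
$$(w,N+1,K)\to\dots\to(w,N+1,0)\to\dots\to(w,0,0)\to\dots\to(w,0,K).$$
For words $x,y$ and $1\le k\le K$, the *route* $(x,y,k)$ starts at $(x,0,k)$. For $i=1,\dots,N$ in turn, it steps to layer $i$ and then flips bit $i$ if $x_i\ne y_i$. Finally it steps to $(y,N+1,k)$. It uses at most $2N$ inner vertices.

A multiset of routes defines a grid digraph $\Gamma$. Take all spines and all arcs of the routes, and delete each arc touching an inner vertex that is used more than once. A route is *intact* if it loses no arc.

A *block* is a set of $n$ possible routes obtained by fixing $k$, the first $i$ bits of $y$, and the last $N-i$ bits of $x$, for some $0\le i\le N$. The possible routes through an inner vertex form the union of two blocks. By Lemma B.1(a), one choice of $q_\Gamma$ can therefore be computed by inspecting at most four blocks.

Put $\lambda=256/(Kn)$, $H=\lceil n^{1/2}\rceil$ and $T=\lceil n^{1/8}\rceil$. We compare two distributions.

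- Under $\mathbb P_1$, the multiplicities of the routes are independent Poisson variables of mean $\lambda$.
- Under $\mathbb P_0$, each word first receives an independent uniform height $\phi(w)\in\{0,\dots,H-1\}$. Call $(x,y,k)$ *allowed* if $\phi(y)=\phi(x)+1$. Allowed routes have independent Poisson multiplicities of mean $H\lambda$, and the others are absent.

*Step 1: under $\mathbb P_0$, the rule is consistent.* A directed cycle must consist of intact routes and pieces of spines, with at least one route. Height rises along each route and is constant on each spine. So $\Gamma$ is acyclic, and Lemma B.1(b) applies.

*Step 2: under $\mathbb P_1$, the rule is usually distant.* For two disjoint sets of $n/4$ words, the number of routes from the first to the second is Poisson with mean $16n$. It is below $8n$ with probability at most $e^{-2n}$, and there are at most $3^n$ such pairs of sets.

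The expected number of routes that are not intact is at most $256n\cdot2N\cdot2n\lambda=n/16$. By Markov's inequality, this number exceeds $7n$ with probability at most $1/112$. So for large $N$, with probability at least $0.99$, every such pair of sets is joined by at least $n$ intact routes.

Assume this, and take any $\Phi:\mathcal V\to\mathbb R$. We claim that $\Phi$ fails to increase on at least $n/2$ arcs. This is clear if it fails somewhere on $n/2$ of the spines. Otherwise, rank the words on whose spines $\Phi$ strictly increases by the value $\Phi(w,0,0)$. Take the top $n/4$ and the bottom $n/4$ of them.

An intact route from a top word $x$ to a bottom word $y$ gives a directed path from $(x,0,0)$ to $(y,0,0)$. The function $\Phi$ must fail to increase on some arc of this path, and that arc belongs to the route. Intact routes share no arcs, so the claim follows.

Thus $\Gamma$ is $\alpha$-cyclic with $\alpha=1/(2(N+2)(K+1))$. By Lemma B.1(c), $\operatorname{dist}(q_\Gamma)\ge S^{-C}$.

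*Step 3: the distributions are indistinguishable.* Fix the random choices of a test with $R\le n^{1/10}$ rounds. Simulate it by at most $4R$ adaptive block inspections. The *transcript* records the set $Q$ of possible routes inspected, together with their multiplicities. Note that $\lambda|Q|\le4Rn\lambda\le R$.

Call the transcript *simple* if at most $T$ routes are found and they form a forest on the words. Here a route is an undirected edge $\{x,y\}$, and loops and repeated edges count as cycles.

Under $\mathbb P_1$, an inspection can be generated by drawing a Poisson$(n\lambda)$ number of independent uniform elements of the block and discarding those in blocks already inspected. The total number of draws exceeds $T$ with probability at most $R/T$.

In any block, one endpoint of a draw is uniform over at least $\sqrt n$ words, and a loop has probability $1/n$. Apart from loops, a draw can close a cycle only if both endpoints have appeared before. Hence
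$$\mathbb P_1(\text{not simple})\le\frac RT+T\Big(\frac{2T}{\sqrt n}+\frac1n\Big)=o(1).$$

Fix a simple transcript with $t$ routes. Its probability under $\mathbb P_1$ is $\lambda^te^{-\lambda|Q|}$. Under $\mathbb P_0$ it is $(H\lambda)^t\,\mathbb E[\mathbf 1_{\mathcal A}\,e^{-H\lambda Z}]$. Here $\mathcal A$ is the event that the $t$ routes are allowed, and $Z$ counts the allowed elements of $Q$.

Let $\mathcal A'\supset\mathcal A$ be the event that the $t$ height equations hold modulo $H$. Since the routes form a forest, $\mathcal A'$ has probability $H^{-t}$. Given $\mathcal A'$, each height is uniform, and heights in different components are independent. At most $2T$ words lie in components with an edge, and loops are never allowed. It follows that
$$\mathbb P(\mathcal A)\ge H^{-t}\Big(1-\frac TH\Big),\qquad \mathbb E[Z\mid\mathcal A]\le\frac{|Q|/H+4T^2K}{1-T/H}.$$
By Jensen's inequality, the ratio of the probability under $\mathbb P_0$ to that under $\mathbb P_1$ is at least
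$$\Big(1-\frac TH\Big)\exp\Big(-\frac{2RT}H-\frac{2048\,T^2H}n\Big)=1-o(1).$$

These bounds do not depend on the random choices of the test. By Step 1, the test rejects with probability at most $\pi$ under $\mathbb P_0$. It therefore rejects with probability at most $\pi+o(1)$ under $\mathbb P_1$. By Step 2, some $q_\Gamma$ with $\operatorname{dist}(q_\Gamma)\ge S^{-C}$ is rejected with probability at most $(\pi+o(1))/0.99$. For large $S$, this is at most $\pi+0.02$. ∎

### B.3 Proof of Proposition 1

We hide a single direction of wrong curvature, in the spirit of Belovs, Blais and Bommireddi (2020). For a unit vector $v\in\mathbb R^d$, put $Q_v(p)=|p|^2-2(v\cdot p)^2$ and $\kappa=1/(100d^2)$. Define
$$E(p)=\frac12+\frac1{8d}\sum_sp_s-\kappa Q_v(p),\qquad q_v(p,m)=\frac m{E(p)}\,x[E](p).$$
On $P$ we have $|Q_v|\le4d$ and $|\nabla Q_v|\le4\sqrt d$. So $\frac12\le E\le1$ and $x[E]\ge0$, and $q_v$ is smooth and normal. Moreover,
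$$a(p')\cdot q_v(p,m)=\frac m{E(p)}\big(E(p')+\kappa Q_v(p'-p)\big).\tag{B.2}$$

Suppose $Q_v(p'-p)\ge0$ for all pairs of design prices. By (B.2), a round that is revealed preferred to another has a weakly larger value of $m/E(p)$, and a strictly larger value if the preference is strict. So GARP holds, whatever the levels.

For $v$ uniform on the sphere, a given pair has $Q_v(p'-p)<0$ with probability at most $2e^{-d/4}$. This follows from the bound $\mathbb P(v_1\ge t)\le e^{-dt^2/2}$ on spherical caps (Ball, 1997, Lemma 2.2). A union bound and averaging give a $v$ for which GARP fails with probability at most $R^2e^{-d/4}$.

It remains to bound the distance. Let $t=1/(4d)$. Draw $p$ uniformly from $P$ and $b$ uniformly from $[\frac12,1]$, and put $p'=p+tv$. Then $p'\in P$ with probability at least $3/4$.

In that event, consider the budgets $(p,bE(p))$ and $(p',bE(p'))$. By (B.2), each affords the other's choice with at least $\kappa t^2/2$ to spare. Any maximizer therefore differs from $q_v$ by at least $\kappa t^2/4$ in $\ell_1$ at one of them. Each of the two budgets has density at most $4$ relative to the reference distribution. Hence
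$$\operatorname{dist}(q_v)\ge\frac3{32}\cdot\frac{\kappa t^2}4\ge cS^{-4}.\qquad∎$$
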